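\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremv}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\ga{{\mathfrak a}}
\def\gm{{\mathfrak m}}
\def\gp{{\mathfrak p}}
\def\gP{{\mathfrak P}}
\def\ad{{\mathrm{ad}}}
\def\ev{{\mathrm{even}}}
\def\od{{\mathrm{odd}}}
\DeclareMathOperator{\MC}{MC}
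\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\modality}{mod}

\title[Maurer--Cartan varieties and Betti numbers]{Maurer--Cartan varieties and Betti numbers of rational $n$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nilpotent rational $n$-type with finite dimensional homotopy is the realization of a finite dimensional nilpotent differential graded Lie algebra $L$. Its cohomology algebra need not be finitely generated, so the Hilbert--Serre theorem says nothing about its Betti numbers.

We prove that these numbers nevertheless grow polynomially with an integer exponent. This exponent is the number of moduli of the solutions of the Maurer--Cartan equation in the odd part of $L$, modulo the gauge action of the even part. The result extends to fibrations with finite fibre over an $n$-type, and then contains Quillen's dimension theorem for torus actions. We also show that the exponent is at least the homotopy Euler characteristic, and that the even and odd cohomology have asymptotically the same size when this inequality is strict. Exponent zero gives back theorems of Halperin on elliptic spaces.
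\end{abstract}

\maketitle

\section*{Introduction}

The realization functor $L\mapsto\langle L\rangle$ of \cite{book} produces a space from a complete differential graded Lie algebra, with $\pi_i\langle L\rangle=H_{i-1}L$. For $L=L_0\oplus L_1$, F\'elix and Tanr\'e identify $\langle L\rangle$ with the classifying space of a crossed module $\cC(L)$, and they propose to go on to $n$-types for every $n$ (\cite{FT}). The homotopy of such a space is read directly on $L$. In this text, we ask what $L$ says about the size of its cohomology.

\smallskip
Let $X$ be a connected nilpotent space whose minimal Sullivan model has finitely many generators; we say that $X$ has \emph{finite rank}. Rationally, these are the nilpotent $n$-types with finite dimensional homotopy, for all $n$. Each of them has a finite dimensional nilpotent Lie model $L=L_{\geq0}$ (Proposition~\ref{prop:model}). The class includes the elliptic spaces, the Postnikov sections of simply connected finite complexes, and the components of the spaces of maps from a finite complex to a rational space of finite rank (\cite{Hae}).

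Write $b_i(X)=\dim H^i(X;\Q)$. Counting monomials in the model bounds $b_i(X)$ by a polynomial in $i$. If the algebra $H^*(X;\Q)$ is finitely generated, the exact order of growth is given by its Krull dimension. But this hypothesis is very restrictive (\cite{GHS}), and it already fails for 2-types. Without it, there is no formal reason for the order of growth to be a power of $i$.

\medskip
We extend scalars to $\C$, keep only the parity of the degrees, and consider the affine variety
$$\MC(L)=\{a\in L_{\od}\otimes\C\mid da+\tfrac12[a,a]=0\}.$$
Its points are the morphisms from the Sullivan model $C^*(L)$ to $H^*(\C P^\infty;\C)$. The unipotent group $G=\exp(L_{\ev}\otimes\C)$ acts on it by gauge transformations. If $Y$ is a non-empty $G$-stable closed subset, and $Y_r$ is the union of its orbits of dimension $r$, the \emph{modality} of $Y$ is the integer
$$\modality Y=\max_{r}\,(\dim Y_r-r).$$
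This is the largest number of parameters in a family of orbits (\cite{PV}). Our main result is the following.

\begin{theoremv}\label{thm:growth}
Let $X$ be a nilpotent space of finite rank, $L$ a finite dimensional nilpotent Lie model of $X$, and $\delta=\modality\MC(L)$. If $\delta=0$, then $H^*(X;\Q)$ is finite dimensional. If $\delta\geq1$, there are positive constants $c$, $C$, $N$ such that, for all large $k$,
$$c\,k^{\delta-1}\leq\sum_{i=k}^{k+N}b_i(X)\leq C\,k^{\delta-1}.$$
\end{theoremv}

In particular, $\sum_{i\leq k}b_i(X)$ lies between two positive multiples of $k^\delta$, and the gaps in $H^*(X;\Q)$ are bounded when this space is infinite dimensional. The integer $\delta$ can also be computed on the minimal model (Remark~\ref{rem:minimal}). It may exceed the Krull dimension of the cohomology by an arbitrary amount (Example~\ref{ex:deep}).

\medskip
Next, consider a fibration $F\to E\to X$. Suppose that $F$ is connected, that $H^*(F;\Q)$ is finite dimensional, and that $\pi_1X$ acts nilpotently on it. In Section~\ref{sec:background}, we associate to this fibration a subset $Z_E$ of $\MC(L)$, called its support.

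\begin{theoremv}\label{thm:fibration}
The support $Z_E$ is non-empty, closed and $G$-stable. The conclusions of Theorem~\ref{thm:growth} hold for the Betti numbers of $E$, with $\delta=\modality Z_E$.
\end{theoremv}

If $X=BT$ for a torus $T$, and $E$ is the Borel construction on a finite connected $T$-complex, then $G$ is trivial. By the localization theorem, $Z_E$ is the union of the complexified Lie algebras of the isotropy groups. We thus recover Quillen's dimension theorem (\cite{Qui}) in this case.

\medskip
Our third result compares even and odd degrees. Let $\chi_\pi(X)=\sum_i(-1)^i\dim H_{i-1}L$ be the homotopy Euler characteristic of $X$.

\begin{theoremv}\label{thm:euler}
With the notation of Theorem~\ref{thm:growth}, we have $\delta\geq\chi_\pi(X)$, and there is a rational number $\epsilon$ such that
$$\sum_{i\leq k}(-1)^ib_i(X)=\epsilon\,k^\delta+O(k^{\delta-1}).$$
If $\delta>\chi_\pi(X)$, then $\epsilon=0$.
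\end{theoremv}

Hence, if $\delta>\chi_\pi(X)$, the even and the odd Betti numbers each account asymptotically for one half of the total.

\medskip
The closest earlier work is that of Halperin (\cite{Hal}), which is the case $\delta=0$. He characterized the spaces of finite rank with finite dimensional cohomology. He showed that they satisfy $\chi_\pi\leq0$, and that their Euler characteristic vanishes if $\chi_\pi<0$. Greenlees, Hess and Shamir describe the simply connected spaces of finite rank with noetherian cohomology (\cite{GHS}). Modulo 2, the growth of the cohomology of Postnikov systems was studied by Serre (\cite{Ser}). The analogue of Theorem~\ref{thm:fibration} for finite groups is due to Quillen and to Alperin and Evens (\cite{Qui}, \cite{AE}), and rests on finite generation. For free loop spaces, growth questions go back to Vigu\'e-Poirrier (\cite{Vig}); the exponential case, where the rank is infinite, has just been settled in \cite{GHLL}.

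For the upper bounds, we view the differential of a Sullivan algebra as a matrix of differential operators in the even generators, and we apply the theory of modules over the Weyl algebra. Two ideas are borrowed here. Gr\"obner deformations and indicial ideals come from the study of holonomic systems in \cite{SST}. Characteristic varieties are used in \cite{AGM} to bound multiplicities when a group has finitely many orbits. The systems that occur below are not holonomic as soon as $\delta\geq1$.

\medskip
These theorems give the order of growth and not an asymptotic equivalent. We do not know whether $k^{-\delta}\sum_{i\leq k}b_i(X)$ always converges. The conjecture on $n$-cat-groups stated in \cite{FT} is not addressed here.

\medskip
The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Sections~\ref{sec:weyl} and~\ref{sec:upper}. We come back to crossed modules in the last section.

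\tableofcontents

\section*{Conventions and notation}

The degree of a homogeneous element $v$ is written $|v|$. Differentials have degree $+1$ in commutative differential graded algebras (cdga's) and degree $-1$ in differential graded Lie algebras (dgl's). Modules over a cdga are differential graded.

Betti numbers do not change under extension of scalars. Therefore, except in Section~\ref{sec:model}, all algebras are taken over $\C$. The dimension of the empty set is $-\infty$.

\section{Background on Sullivan and Lie models}\label{sec:background}

Our reference for Sullivan algebras is \cite{FHT}. Throughout, $A=(\Lambda V,d)$ is a \emph{finitely generated} Sullivan algebra. This means that $V=V^{\geq1}$ has a finite ordered homogeneous basis, and that the differential of each basis element is a polynomial in the preceding ones.

Denote by $x_1,\dots,x_q$ the basis elements of even degree and by $y_1,\dots,y_p$ those of odd degree. Then $A=S\otimes\Lambda(y)$, with $S=\C[x_1,\dots,x_q]$. We write
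\begin{equation}\label{equa:d}
dy_j=f_j+\cdots,\qquad dx_i=\sum_j\xi_j(x_i)\,y_j+\cdots,
\end{equation}
where $f_j\in S$ and $\xi_j$ is a derivation of $S$. The omitted terms contain at least two factors $y$ in the first formula and at least three in the second.

Let $Z\subset\C^q$ be the set of common zeros of the $f_j$. For $a\in Z$, let $r(a)$ be the rank of the matrix $(\xi_j(x_i)(a))$, and set $Z_r=\{a\in Z\mid r(a)=r\}$.

These data do not depend on the choice of generators. Indeed, $Z$ is the variety of the algebra maps $\varepsilon_a\colon A\to\C$ that vanish on $A^{\od}$ and on $dA$. Moreover, $r(a)$ is the rank of the map $\theta\mapsto\theta\circ d$ on the space of odd $\varepsilon_a$-derivations $A\to\C$.

\begin{definition}\label{def:finite}
A module over a cdga $B$ is \emph{finite} if it has the form $M=B\otimes W$, where $W$ has a finite homogeneous basis $w_1,\dots,w_s$ with $dw_i\in\sum_{j<i}Bw_j$.
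\end{definition}

A finite module is semifree (\cite[\S6]{FHT}). So the functor $-\otimes_BM$ preserves quasi-isomorphisms, including those of $\Z/2$-graded modules, and $M$ is contractible if it is acyclic.

\begin{definition}\label{def:support}
Let $M$ be a finite $A$-module. For $a\in Z$, let $M_a$ be the $\Z/2$-graded complex $\C\otimes_AM$ obtained from $\varepsilon_a$. We set
$$Z_M=\{a\in Z\mid H(M_a)\neq0\}\quad\text{and}\quad\delta(M)=\max_r\,\bigl(\dim(Z_M\cap Z_r)-r\bigr),$$
and we call $Z_M$ the \emph{support} of $M$.
\end{definition}

We write the differential of $M=A\otimes W$ as $d\otimes1+\Omega$, where $\Omega$ is $A$-linear. Then $M_a=(W,\Omega(a))$. The set $Z_M$ is closed, since it is defined by the condition $\mathrm{rank}\,\Omega(a)<\frac12\dim W$. Note that $Z_A=Z$.

The grading defines an action of $\C^*$ on $\C^q$. The matrix $\Omega(\lambda a)$ is conjugate to $\lambda\,\Omega(a)$, and the $f_j$ and $\xi_j$ are homogeneous. Thus $Z_M$ and the $Z_r$ are $\C^*$-stable.

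\medskip
Now let $L=L_{\geq0}$ be a finite dimensional nilpotent dgl. Its cochain algebra $C^*(L)$ is a finitely generated Sullivan algebra, and $L$ is a \emph{Lie model} of $X$ if $C^*(L)$ is a Sullivan model of $X$. This is the case for $X=\langle L\rangle$, which has the homotopy type of the Sullivan realization of $C^*(L)$; see \cite{book} and \cite{BG}.

In $A=C^*(L)$, the $x_i$ are coordinates on $L_{\od}$ and the $y_j$ are coordinates on $L_{\ev}$. The differential has only linear and quadratic terms. Therefore nothing is omitted in the second formula of \eqref{equa:d}, and
\begin{equation}\label{equa:ds}
ds=\sum_j\xi_j(s)\,y_j\quad\text{for all }s\in S.
\end{equation}
Up to sign, the $f_j$ are the coordinates of $da+\frac12[a,a]$, and the $\xi_j$ are the vector fields $a\mapsto[b,a]-db$, for $b$ in a basis of $L_{\ev}$. These vector fields generate the gauge action of $G$ (\cite{GM}),
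$$e^b\cdot a=e^{\ad_b}(a)-\frac{e^{\ad_b}-1}{\ad_b}(db),$$
which preserves $\MC(L)$. Thus $Z=\MC(L)$, and $r(a)$ is the dimension of the orbit of $a$.

\medskip
Finally, consider a fibration $F\to E\to X$ as in Theorem~\ref{thm:fibration}, and a model $A$ of $X$. The fibration has a relative Sullivan model $A\otimes\Lambda U$ whose fibre $(\Lambda U,\bar d)$ is a model of $F$ (\cite[Theorem 20.3]{Hal2}).

We choose a contraction of $(\Lambda U,\bar d)$ onto $W=H^*(F)$ and extend it $A$-linearly. The twisting part of the differential raises the degree in $A$, so the perturbation lemma applies. It gives a homotopy equivalent module $M=A\otimes W$ with
$$d(W^j)\subset(A^1\otimes W^j)\oplus(A^{\geq2}\otimes W^{<j}).$$
By the Sullivan condition on $A\otimes\Lambda U$, the first component is strictly triangular in a suitable basis. So $M$ is finite, and $H(M)=H^*(E)$. We define $Z_E=Z_M$. This set contains $0$, because $\Omega(0)=0$.

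\section{Finite dimensional Lie models}\label{sec:model}

A \emph{system of weights} on $A$ assigns to each generator $v$ a positive integer that is greater than the weight of every monomial occurring in $dv$. Such a system is constructed by induction along the ordered basis. The differential then strictly lowers weights.

\begin{proposition}\label{prop:model}
Let $A=(\Lambda V,d)$ be a finitely generated minimal Sullivan algebra over $\Q$. There is a finite dimensional nilpotent dgl $L=L_{\geq0}$ and an isomorphism of cdga's
$$C^*(L)\cong A\otimes\Lambda(U\oplus dU).$$
\end{proposition}

\begin{proof}
Choose a system of weights, and let $m$ be the largest weight of a generator. Let $C$ be the graded dual coalgebra of $A$, and $\cL(C)$ the Quillen construction, which is the free Lie algebra on $s^{-1}\overline C$. It is concentrated in degrees $\geq0$, and it has a weight grading with finite dimensional pieces.

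The differential of $\cL(C)$ is $d_1+d_2$. Here $d_1$ comes from the differential of $C$ and raises the weight, while $d_2$ comes from the diagonal and preserves it. The elements of weight $>m$ thus form a differential ideal. The quotient $L$ is finite dimensional and nilpotent.

Let $\ga=s^{-1}V^\vee\subset\cL(C)$. Its elements are cycles, because $A$ is minimal. Viewing $\ga$ as an abelian Lie algebra, we have $(\cL(C),d_2)=\cL C_*(\ga)$. So the inclusion $\ga\to(\cL(C),d_2)$ is a quasi-isomorphism by \cite[Theorem 22.9]{FHT}; to meet the connectivity hypothesis of that theorem, add twice the weight to each degree. Filtering by the weight, we deduce that $\ga\to L$ is a quasi-isomorphism.

The projection $\cL(C)\to L$ is adjoint to a morphism $C\to C_*(L)$. The linear part of the dual morphism $C^*(L)\to A$ is dual to $\ga\to L$. By \cite[Theorem 14.9]{FHT}, we can write $C^*(L)\cong A'\otimes\Lambda(U\oplus dU)$ with $A'$ minimal. The composite $A'\to C^*(L)\to A$ has a bijective linear part, hence it is an isomorphism.
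\end{proof}

\begin{remark}\label{rem:minimal}
Suppose we replace $A$ by $A\otimes\Lambda(u,du)$ and $M$ by $M\otimes\Lambda(u,du)$. If $u$ is odd, then $Z_M$ and the function $r$ do not change. If $u$ is even, then $Z_M$ becomes $Z_M\times\C$ and $r$ becomes $r+1$. In both cases $\delta(M)$ is unchanged. Therefore the integer $\delta$ of Theorem~\ref{thm:growth} equals $\max_r(\dim Z_r-r)$, computed from \eqref{equa:d} in the minimal model of $X$.
\end{remark}

\section{Invariant subvarieties and the lower bound}\label{sec:lower}

In this section, $A=C^*(L)$ and $M$ is a finite $A$-module.

\begin{lemma}\label{lem:stable}
The support $Z_M$ is $G$-stable. In particular, if it is not empty, then $\delta(M)=\modality Z_M\geq0$.
\end{lemma}

\begin{proof}
Let $a(t)$ be an integral curve of a vector field $\sum\beta_j\xi_j$, with $\beta_j\in\C$ and $a(0)\in Z$. It is polynomial in $t$ and contained in $Z$. The formulas
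$$x_i\mapsto x_i(a(t)),\qquad y_j\mapsto\beta_j\,dt$$
therefore define a morphism of $\Z/2$-graded cdga's $A\to\Lambda(t,dt)$. The evaluations of $\Lambda(t,dt)$ at $0$ and $1$ are quasi-isomorphisms, and they remain so after tensoring with $M$. Thus $H(M_{a(0)})\cong H(M_{a(1)})$.
\end{proof}

Let $\gp\subset S$ be a graded ideal that is stable under the $\xi_j$. By \eqref{equa:ds}, $\gp A$ is a differential ideal of $A$.

\begin{lemma}\label{lem:perfect}
There is a finite $A$-module $Q$ with a quasi-isomorphism $Q\to A/\gp A$.
\end{lemma}

\begin{proof}
Choose a system of weights, and let $F_wA$ be spanned by the monomials of weight $\leq w$. Then $\gr A=(\Lambda V,0)$. Let $K=\gr A\otimes\Lambda\overline V$ be the Koszul resolution of $\C$, with $d\bar v=v$ and with $\bar v$ of the same weight as $v$.

We consider $A$-modules $N$ with a compatible increasing filtration by subcomplexes, which is exhaustive and bounded below. For such a module, we set
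$$\tau(N)=\dim H(\gr N\otimes_{\gr A}K).$$
For $B=A/\gp A$ with the quotient filtration, $\gr B=\gr(S/\gp)\otimes\Lambda(y)$ has zero differential. Thus $\tau(B)=\dim\Tor^S(\gr(S/\gp),\C)$ is finite, by Hilbert's syzygy theorem.

If $\gr N$ is acyclic, so is $N$. Otherwise, let $w$ be the least integer with $H(\gr_wN)\neq0$. Then $F_{w-1}N$ is acyclic, so a non-zero homogeneous class of $H(\gr_wN)$ lifts to a cocycle $z\in F_wN$. Since the elements of $\overline V$ have positive weights, the part of weight $w$ of $H(\gr N\otimes_{\gr A}K)$ is $H(\gr_wN)$. Hence $z$ gives a non-zero class there.

Let $N'=N\oplus Ae$, with $de=z$ and $e$ of weight $w$. The long exact sequence of the pair $(N',N)$ gives $\tau(N')=\tau(N)-1$.

Starting from $B$, this process stops after finitely many steps, at an acyclic module $\widetilde B\supset B$ for which $\widetilde B/B$ is finite. The connecting morphism from the desuspension of $\widetilde B/B$ to $B$ is the required quasi-isomorphism.
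\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $\delta=\delta(M)\geq1$. There are positive constants $c$ and $N$ such that $\sum_{i=k}^{k+N}\dim H^i(M)\geq c\,k^{\delta-1}$ for all large $k$.
\end{proposition}

\begin{proof}
Choose $r$ and an irreducible component of $Z_M\cap Z_r$ of dimension $\delta+r$. Let $Y\subset Z_M$ be its closure. As $G$ and $\C^*$ are connected, they preserve $Y$. So the ideal $\gp$ of $Y$ is graded and stable under the $\xi_j$.

The largest dimension of an orbit in $Y$ is $r$. By Rosenlicht's theorem (\cite[\S2.3]{PV}), the field $\C(Y)^G$ has transcendence degree $\dim Y-r=\delta$. This field is the field of fractions of $R=(S/\gp)^G$. Indeed, the denominators of an invariant rational function form a non-zero $G$-stable ideal, and such an ideal contains a non-zero invariant because $G$ is unipotent.

The ring $R$ is graded, with $R^0=\C$. It therefore contains $\delta$ algebraically independent homogeneous elements of positive degrees. Taking powers, we may assume that they have the same degree $m$.

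\smallskip
Set $B=A/\gp A$ and $M'=B\otimes_AM$. By \eqref{equa:ds}, the elements of $R$ are cocycles of $B$. We claim that some homogeneous class of $H(M')$ has zero annihilator in $R$.

Suppose not, and invert all non-zero homogeneous elements of $R$. Then $M'$ becomes an acyclic finite module over the localization of $B$, so it becomes contractible. Since $B$ is torsion free over $R$, we can clear denominators. We get a non-zero $\varphi\in R$ and a $B$-linear map $h\colon M'\to M'$ such that
$$dh+hd=\varphi\cdot\mathrm{id}.$$
Choose $a\in Y$ with $\varphi(a)\neq0$. The map $\varepsilon_a$ factors through $B$, so this identity shows that $M_a$ is acyclic. This contradicts $Y\subset Z_M$, and proves the claim.

\smallskip
If $e$ is the degree of a class given by the claim, we obtain
$$\dim H^{e+lm}(M')\geq\binom{l+\delta-1}{\delta-1}\quad\text{for all }l\geq0.$$
Let $Q$ be as in Lemma~\ref{lem:perfect}, with generators in degrees $t_1,\dots,t_s$. Then $M'$ is quasi-isomorphic to $Q\otimes_AM$, which has a finite filtration whose quotients are shifted copies of $M$. Therefore
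$$\sum_{\nu=1}^s\dim H^{e+lm-t_\nu}(M)\geq\binom{l+\delta-1}{\delta-1}.$$
Take $N=m+\max t_\nu-\min t_\nu$. For $k$ large, there is an $l$ such that all the degrees $e+lm-t_\nu$ lie in $[k,k+N]$, and $l\sim k/m$. The result follows.
\end{proof}

\section{Graded modules over the Weyl algebra}\label{sec:weyl}

Let $D=\C\langle x_1,\dots,x_q,\partial_1,\dots,\partial_q\rangle$ be the Weyl algebra, graded by $|\partial_i|=-|x_i|$. It also has a $\Z^q$-grading, in which $x_i$ and $\partial_i$ have multidegrees $e_i$ and $-e_i$. The ring $S$ is a left $D$-module, and the Koszul complex on the $\partial_i$ is a free resolution of $S$ of length $q$.

We denote by $B_kD$ the span of the products of at most $k$ generators. For a finitely generated right $D$-module $\cM$, with a finite dimensional generating subspace $\cM_0$, the Gelfand--Kirillov dimension $\GK\cM$ is the degree of growth of $\dim(\cM_0\cdot B_kD)$. We use two classical facts, valid over any field of characteristic zero (\cite{Bjo}).
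\begin{enumerate}
\item If $\cM\neq0$, then $\GK\cM\geq q$ (Bernstein's inequality).
\item The integer $\GK\cM$ is the dimension of the characteristic variety $\Ch\cM\subset\C^{2q}$. This variety is the support of $\gr\cM$, for a good filtration compatible with the order of operators.
\end{enumerate}

Suppose that $\cM$ is graded. It has a resolution by finitely generated graded free modules. So
$$T(\cM)=\bigoplus_{j=0}^q\Tor_j^D(\cM,S)$$
is finite dimensional in each degree $k$, and zero for $k\ll0$. Here $k$ is the degree induced by the gradings of $\cM$ and $S$.

\begin{proposition}\label{prop:weyl}
Let $\cM$ be a finitely generated graded right $D$-module such that $\GK\cM\leq q+\delta$, with $\delta\geq0$. If $\delta=0$, then $T(\cM)$ is finite dimensional. If $\delta\geq1$, then $\dim T(\cM)^k=O(k^{\delta-1})$.
\end{proposition}

The proof is a reduction to the multigraded case. Write $\cM=F/N$, where $F$ is free on a finite homogeneous basis, and give multidegree $0$ to the elements of this basis. Fix an index $i$, and call \emph{$i$-weight} the $i$-th coordinate of the multidegree. Let $\ini_i(N)$ be spanned by the components of highest $i$-weight of the non-zero elements of $N$. This is a graded submodule of $F$, which is also homogeneous for the $i$-weight.

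\begin{lemma}\label{lem:deform}
The module $\cM'=F/\ini_i(N)$ satisfies $\GK\cM'\leq\GK\cM$, and $\dim T(\cM)^k\leq\dim T(\cM')^k$ for all $k$.
\end{lemma}

\begin{proof}
Let $B_kF$ be the subspace of elements whose coordinates lie in $B_kD$. It is finite dimensional and homogeneous for the $i$-weight. The highest components of the elements of $N\cap B_kF$ span a subspace of $\ini_i(N)\cap B_kF$ that has the same dimension as $N\cap B_kF$. This gives the first inequality.

For the second, let $t$ be a central variable of degree $0$. Let $\phi$ be the automorphism of $F[t^{\pm1}]$ that multiplies the elements of $F$ of $i$-weight $w$ by $t^{-w}$. It is semilinear with respect to the automorphism of $D[t^{\pm1}]$ defined by the same rule. Hence
$$\widetilde\cM=F[t]\big/\bigl(F[t]\cap\phi(N[t^{\pm1}])\bigr)$$
is a finitely generated graded $D[t]$-module. As a $\C[t]$-module, it embeds in $\cM[t^{\pm1}]$, so it is flat.

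The fibre of $\widetilde\cM$ at $t=0$ is $\cM'$. Its fibre at $t=\lambda\neq0$ is the twist of $\cM$ by an automorphism of $D$ that rescales $x_i$ and $\partial_i$. Since $S$ is isomorphic to its own twist, this fibre has the same graded Tor as $\cM$.

Resolve $\widetilde\cM$ by finitely generated graded free $D[t]$-modules. By flatness, the resolution specializes to a resolution of each fibre. After tensoring with $S$ over $D$, its part of degree $k$ is a complex of free $\C[t]$-modules of finite rank. The dimension of the homology of the fibres of such a complex is upper semicontinuous, and the inequality follows.
\end{proof}

\begin{lemma}\label{lem:multi}
Proposition~\ref{prop:weyl} holds for $\cM=D/I$, where $I$ is a $\Z^q$-graded right ideal.
\end{lemma}

\begin{proof}
We have $T(\cM)=\bigoplus_{\alpha\in\Z^q}T_\alpha$, and $T_\alpha$ has degree $\sum\alpha_i|x_i|$. We compute it with a resolution by finitely generated multigraded free modules. The multihomogeneous pieces of $S$ have dimension at most one. Hence $\dim T_\alpha$ is bounded independently of $\alpha$, and the coordinates of the $\alpha$ with $T_\alpha\neq0$ are bounded below.

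\smallskip
Set $\theta_i=x_i\partial_i$. On any multigraded right $D$-module, define commuting operators $\rho_i$ by
$$\rho_i(m)=m\,\theta_i+\beta_i\,m,\quad\text{for $m$ of multidegree }\beta.$$
For $u\in D$ of multidegree $\gamma$, we have $\theta_iu=u\theta_i+\gamma_iu$. So the $\rho_i$ are $D$-linear. They are also natural, and therefore they act on our resolution. If $s\in S$ has multidegree $\gamma$, then
$$\rho_i(m)\otimes s=(\beta_i+\gamma_i)\,m\otimes s.$$
Thus $\rho_i$ acts on $T_\alpha$ as the scalar $\alpha_i$.

Let $J=I\cap\C[\theta_1,\dots,\theta_q]$. For $\varphi\in J$, the operator $\varphi(\rho)$ kills the generator of $D/I$. It is therefore zero on $D/I$ and on $T(\cM)$. We conclude that $T_\alpha=0$ unless $\alpha$ belongs to the zero set $V(J)\subset\C^q$.

\smallskip
We now show that $e=\dim V(J)$ is at most $\delta$. We may assume that $\cM\neq0$ and, after renumbering, that $\C[\theta_1,\dots,\theta_e]\cap J=0$. The generator $m$ of $\cM$ then has zero annihilator in the polynomial ring $R=\C[\rho_1,\dots,\rho_e]$. If $K$ is the field of fractions of $R$, it follows that $\cM\otimes_RK$ is a non-zero module over $D\otimes K$, generated by $m$.

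By Bernstein's inequality over $K$, there is $c>0$ such that $m\cdot B_kD$ contains at least $ck^q$ elements that are linearly independent over $R$. Multiply them by the monomials of $R$ of degree $\leq k$. The products are linearly independent over $\C$. They lie in $m\cdot B_{3k}D$, since $\rho^\nu(mu)=m\theta^\nu u$. Thus $q+e\leq\GK\cM\leq q+\delta$.

\smallskip
If $\delta=0$, the set $V(J)$ is finite, and we are done. Suppose $\delta\geq1$. For all but finitely many $k$, the hyperplane $\sum\alpha_i|x_i|=k$ contains no component of $V(J)$. By B\'ezout's inequality, its intersection with $V(J)$ then has dimension $\leq\delta-1$ and degree bounded independently of $k$. Here the degree of a variety is the sum of the degrees of its components.

The $\alpha$ in this intersection with $T_\alpha\neq0$ lie in $\Sigma^q$, for a set $\Sigma$ of $O(k)$ integers. A variety of dimension $l$ and degree $\Delta$ has at most $\Delta|\Sigma|^l$ points in $\Sigma^q$; this follows by induction on $l$, on cutting each component by the level sets of a non-constant coordinate. So there are $O(k^{\delta-1})$ such $\alpha$.
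\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
We apply Lemma~\ref{lem:deform} for $i=1,\dots,q$ in turn. Each step preserves the homogeneity obtained in the previous ones, so we may suppose that $N$ is $\Z^q$-graded. The images of the basis elements of $F$ then define a finite filtration of $\cM$. Up to a shift of degree, its quotients are modules $D/I$ as in Lemma~\ref{lem:multi}, with $\GK D/I\leq q+\delta$. The long exact sequences of Tor give the result.
\end{proof}

\section{Proof of Theorems~\ref{thm:growth} and~\ref{thm:fibration}}\label{sec:upper}

Let $M=S\otimes\Lambda(y)\otimes W$ be a finite $A$-module. Its differential is
\begin{equation}\label{equa:operator}
d=\sum_i(dx_i)\,\partial_i+\sum_j(dy_j)\,\frac{\partial}{\partial y_j}+\Omega.
\end{equation}
This is an element of $D\otimes\mathrm{End}(\Lambda(y)\otimes W)$. Its square is zero in this algebra, because $D$ acts faithfully on $S$. Left multiplication by $d$ thus makes
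$$P=D\otimes\Lambda(y)\otimes W$$
a complex of right $D$-modules, with $P\otimes_DS=M$. Its cohomology $\cH=H(P)$ is a finitely generated graded right $D$-module.

Replace $S$ by its Koszul resolution. As the graded module $P$ is free over $D$ and this resolution is finite, we get a convergent spectral sequence
\begin{equation}\label{equa:ss}
\Tor_j^D(\cH,S)^k\Longrightarrow H^{k-j}(M),\qquad 0\leq j\leq q.
\end{equation}

\begin{proposition}\label{prop:char}
We have $\GK\cH\leq q+\delta(M)$.
\end{proposition}

\begin{proof}
Let $D_{\leq l}$ be the space of operators of order at most $l$. We filter $P$ by
$$F_kP=\sum_{2l-j\leq k}D_{\leq l}\otimes\Lambda^j(y)\otimes W.$$
This is a good filtration for the order filtration of $D$ with its indices doubled; the doubling has no effect on characteristic varieties. We have $\gr P=\cP\otimes\Lambda(y)\otimes W$, where $\cP=\C[x,\eta]$ and $\eta_i$ is the symbol of $\partial_i$.

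By \eqref{equa:d} and \eqref{equa:operator}, $d(F_kP)\subset F_{k+1}P$. Neither $\Omega$ nor the terms omitted in \eqref{equa:d} raise the filtration. So the induced map $\gr_kP\to\gr_{k+1}P$ is
\begin{equation}\label{equa:sigma}
\sigma=\sum_jf_j\,\frac{\partial}{\partial y_j}+\sum_jg_j\,y_j,\qquad\text{with }g_j=\sum_i\xi_j(x_i)\,\eta_i.
\end{equation}
The anticommutators of $\sigma$ with $y_j$ and with $\partial/\partial y_j$ are $f_j$ and $g_j$. These elements therefore annihilate $H(\gr P,\sigma)$. The inclusions
$$\mathrm{im}\,\sigma\subset\gr(\mathrm{im}\,d)\subset\gr(\ker d)\subset\ker\sigma$$
show that $\gr\cH$ is a subquotient of $H(\gr P,\sigma)$. Hence all the $f_j$ and $g_j$ vanish on $\Ch\cH$.

\smallskip
Now let $a\in Z\setminus Z_M$. Choose an odd endomorphism $h$ of $W$ with $\Omega(a)h+h\,\Omega(a)=\mathrm{id}$, and extend it $A$-linearly to $M$. The operator
$$u=dh+hd=\Omega h+h\,\Omega$$
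is $A$-linear, so it is a matrix with entries in $S$. It does not lower the number of factors $y$, and its value at $a$ is unipotent. Its determinant $\Delta\in S$ thus satisfies $\Delta(a)=1$.

On $P\otimes_DD[\Delta^{-1}]$, left multiplication by $u$ is an invertible chain map which is homotopic to zero. As localization is exact, we get $\cH\otimes_DD[\Delta^{-1}]=0$. So $\gr\cH$ is killed by a power of $\Delta$, and $\Ch\cH$ has no point above $a$.

\smallskip
We have shown that
$$\Ch\cH\subset\{(a,\eta)\mid a\in Z_M,\ g_1(a,\eta)=\dots=g_p(a,\eta)=0\}.$$
The fibre of this set above $a$ is a vector space of dimension $q-r(a)$. The set thus has dimension $q+\delta(M)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:growth} and~\ref{thm:fibration}]
Let $A=C^*(L)$. Take $M=A$ for the first theorem, and the finite module constructed in Section~\ref{sec:background} for the second. In both cases $Z_M$ is closed and contains $0$. By Lemma~\ref{lem:stable}, it is $G$-stable and $\delta(M)=\delta\geq0$.

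Propositions~\ref{prop:char} and~\ref{prop:weyl}, together with \eqref{equa:ss}, show that $H(M)$ is finite dimensional if $\delta=0$, and that $\dim H^k(M)=O(k^{\delta-1})$ otherwise. The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\section{The Euler characteristic and Theorem~\ref{thm:euler}}\label{sec:euler}

Here $M=A=C^*(L)$, so that $\chi_\pi(X)=q-p$. We start with a local statement about the operator \eqref{equa:sigma}.

\begin{lemma}\label{lem:clifford}
Let $(\cO,\gm)$ be a noetherian local $\C$-algebra of dimension $c<p$. Let $f_1,\dots,f_p,g_1,\dots,g_p$ generate an $\gm$-primary ideal $I$ and satisfy $\sum f_jg_j=0$. Then the even and odd cohomology modules of $(\cO\otimes\Lambda(y),\sigma)$ have the same length.
\end{lemma}

\begin{proof}
If $c=0$, the even and odd parts of the complex itself have the same finite length. So we suppose $c\geq1$, and hence $p\geq2$. Let $\kappa=\cO/\gm$.

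The ring $\bigoplus_kI^k/\gm I^k$ has dimension $c$, and it is a quotient of $\kappa[F_j,G_j]/(\sum F_jG_j)$. It thus defines a closed subscheme $T$ of dimension $c-1$ in the smooth projective quadric $\sum F_jG_j=0$ over $\kappa$. This quadric has dimension $2p-2$ and is homogeneous under $SO_{2p}$. The linear subspace $\Pi=\{F_1=\dots=F_p=0\}$ is contained in it and has dimension $p-1$.

Since $(c-1)+(p-1)<2p-2$, a general translate of $T$ is disjoint from $\Pi$ (\cite{Kle}). We can choose the translating element in $SO_{2p}(\C)$, because this subgroup is Zariski dense.

The operator $\sigma$ is Clifford multiplication by the vector $(f,g)$ on the spin module $\Lambda(y)$. If we rotate $(f,g)$ by an element of $SO_{2p}(\C)$, a lift of this element to the spin group gives an isomorphism of $\Z/2$-graded complexes. We may therefore assume that $T\cap\Pi=\emptyset$.

By Nakayama's lemma, we then have $I^{k+1}=(f_1,\dots,f_p)I^k$ for large $k$. So the $f_j$ alone generate an $\gm$-primary ideal. The filtration by the number of factors $y$ gives a finite spectral sequence from the Koszul homology of $f_1,\dots,f_p$ to $H(\sigma)$. Its differentials are odd, so it preserves the Euler characteristic. The Euler characteristic of this Koszul homology is zero because $p>c$ (\cite[\S4.7]{BH}).
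\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
The identity $d^2x_i=0$ gives $\sum_j\xi_j(x_i)f_j=0$. Choose $a\in Z$ with $r=r(a)$ maximal. Near $a$, we have $Z=Z_r$, and these relations express $r$ of the $f_j$ in terms of the other $p-r$. By Krull's theorem, $\dim Z_r\geq q-p+r$. Thus $\delta\geq q-p$.

\smallskip
Since $D$ is evenly graded, we have $\cH=\cH^{\ev}\oplus\cH^{\od}$ as $D$-modules. For $\cM$ equal to one of these two summands, set
$$\chi_k(\cM)=\sum_j(-1)^j\dim\Tor_j^D(\cM,S)^{\leq k}.$$
The differentials of \eqref{equa:ss} cancel classes of consecutive total degrees. By Proposition~\ref{prop:weyl}, a bounded number of degrees around $k$ contribute $O(k^{\delta-1})$. Therefore
\begin{equation}\label{equa:chi}
\sum_{i\leq k}(-1)^ib_i(X)=\chi_k(\cH^{\ev})-\chi_k(\cH^{\od})+O(k^{\delta-1}).
\end{equation}

We compute $\chi_k(\cM)$ from $\gr\cM$. The ring $\cP$ is bigraded by the degree and the filtration degree. The variables $x_i$ and $\eta_i$ have bidegrees $(|x_i|,0)$ and $(-|x_i|,2)$, which lie in an open half-plane. So a finitely generated bigraded $\cP$-module $Q$ has a finite free bigraded resolution. Let
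$$K_Q(t)=\sum_j(-1)^j\sum_wt^{|w|},$$
where $w$ runs over a homogeneous basis of the $j$-th term of this resolution. This Laurent polynomial is additive in $Q$.

If $Q$ has codimension at least $c$, then $(1-t)^c$ divides $K_Q(t)$. Indeed, passing to an initial module and filtering it reduces this to the case of a coordinate subspace, where it is read on the Koszul complex (\cite[Chapter 8]{MS}). For $\dim Q\leq q+\delta$, we can thus define the rational number
$$e(Q)=\lim_{t\to1}\frac{(1-t)^\delta K_Q(t)}{\prod_i(1-t^{|x_i|})}.$$
It is additive, invariant under shifts, and zero if $\dim Q<q+\delta$. Hence
\begin{equation}\label{equa:cycle}
e(Q)=\sum_{\gP}\mathrm{length}(Q_\gP)\,e(\cP/\gP),
\end{equation}
where $\gP$ runs over the bigraded primes with $\dim\cP/\gP=q+\delta$.

A free resolution of $\gr\cM$ lifts to a free resolution of $\cM$, with generators in the same degrees. So the alternating sum of the Hilbert series of the $\Tor_j^D(\cM,S)$ is
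$$K_{\gr\cM}(t)\Big/\prod_i(1-t^{|x_i|}).$$
By Proposition~\ref{prop:weyl}, the poles of this rational function on the unit circle have order at most $\delta$. The partial sums of its coefficients thus satisfy
$$\chi_k(\cM)=e(\gr\cM)\,\frac{k^\delta}{\delta!}+O(k^{\delta-1}).$$
With \eqref{equa:chi}, this gives the formula of the statement, with
$$\delta!\,\epsilon=e(\gr\cH^{\ev})-e(\gr\cH^{\od}).$$

\smallskip
The spectral sequence of the filtered complex $P$ goes from $H(\gr P,\sigma)$ to $\gr\cH$. It has only finitely many non-zero differentials, since $\cP$ is noetherian, and these differentials are odd. Its terms are supported on the zero set of the $f_j$ and $g_j$, which has dimension $q+\delta$. By additivity,
$$\delta!\,\epsilon=e\bigl(H^{\ev}(\gr P,\sigma)\bigr)-e\bigl(H^{\od}(\gr P,\sigma)\bigr).$$

Suppose that $\delta>q-p$. Let $\gP$ be a prime that contributes to \eqref{equa:cycle} for one of these two modules. Then $\gP$ is minimal over the ideal generated by the $f_j$ and $g_j$, and $\dim\cP_\gP=q-\delta<p$. We also have $\sum f_jg_j=\sigma^2=0$. By Lemma~\ref{lem:clifford}, the two modules have the same length at $\gP$. Therefore $\epsilon=0$.
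\end{proof}

\section{Elliptic spaces and crossed modules}\label{sec:crossed}

We first describe the case of exponent zero, which is a form of Halperin's criterion (\cite{Hal}).

\begin{corollary}
The space $H^*(X;\Q)$ is finite dimensional if, and only if, every element of $\MC(L)$ is gauge equivalent to $0$.
\end{corollary}

\begin{proof}
The equality $\delta=0$ means that there are finitely many orbits. The orbits of a unipotent group on an affine variety are closed (\cite{PV}). The variety $\MC(L)$ is connected, since the action of $\C^*$ contracts it to $0$. So there are finitely many orbits exactly when there is only one.
\end{proof}

Now let $L=L_0\oplus L_1$ be finite dimensional and nilpotent. By \cite[Theorem 1]{FT}, $\langle L\rangle$ is isomorphic to the classifying space $B\cC(L)$ of the associated crossed module. Its homotopy groups are $\pi_1=\exp H_0L$ and $\pi_2=H_1L$.

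\begin{corollary}
The exponent of growth of the Betti numbers of $B\cC(L)$ is the modality of the action of $\exp(H_0L\otimes\C)$ on $\pi_2\otimes\C$. In particular, it does not depend on the Postnikov invariant.
\end{corollary}

\begin{proof}
As $[L_1,L_1]=0$, we have $\MC(L)=H_1L\otimes\C$. As $dL_0=0$, the gauge action is $e^b\cdot a=e^{\ad_b}(a)$. This is the action that defines the crossed module, and it factors through $H_0L$ on the cycles of $L_1$.
\end{proof}

\begin{example}\label{ex:deep}
Let $m\geq2$. Let $L_0$ have basis $b_1,\dots,b_m$ and let $L_1$ have basis $e_0,\dots,e_m$. We take $d=0$, and the only non-zero brackets are $[b_i,e_0]=e_i$. Up to sign,
$$C^*(L)=\Lambda(y_1,\dots,y_m,x_0,\dots,x_m),\qquad dx_i=x_0y_i\quad(1\leq i\leq m),$$
and the other generators are cocycles.

Here $\MC(L)=\C^{m+1}$. On the open set $x_0\neq0$, the orbits have dimension $m$ and depend on one parameter. The hyperplane $x_0=0$ consists of fixed points. So $\delta=m$, and this value is attained only on the closed stratum.

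The cohomology is graded by the number of factors $y$. Its part without such factors is $\Q[x_0]$, and the rest is a nilpotent ideal. Thus the cohomology has Krull dimension $1$, while $\sum_{i\leq k}b_i$ has order $k^m$; in particular, it is not finitely generated. Finally, $\chi_\pi=1<\delta$, so the even and the odd Betti numbers each contribute asymptotically one half of this sum.
\end{example}

\end{document}
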